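\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lead}[1]{\par\addvspace{0.8\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\title{Pooling Problems with Few Pools and Few Inputs or Qualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the pooling problem, raw materials are blended in intermediate pools and then blended again into products that must meet quality specifications. With one pool, the problem is polynomial when the number of inputs, outputs, or qualities is fixed. Boland, Kalinowski, and Rigterink asked what happens with two pools. We answer this question for every fixed number of pools. If the number of inputs or the number of qualities is also fixed, an exact optimum can be computed in strongly polynomial time. Fixing the number of outputs does not suffice: the problem is strongly NP-hard with two pools and two outputs. These results complete the classification of the problem by its numbers of inputs, pools, outputs, and qualities. The algorithm represents all local flow decisions by a Minkowski sum in fixed dimension, whose summands move with the pool qualities. We also determine several limits for a single quality. The problem is APX-hard when all in-degrees and out-degrees are at most two, which answers two further open questions. It is strongly NP-hard with one pool when direct arcs are unrestricted, and it is $\exists\R$-complete in general.
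\end{abstract}

\noindent\textbf{Keywords:} Pooling problem, bilinear programming, Minkowski sums, strongly polynomial algorithms, computational complexity.

\section{Introduction}

A second blending tank can make the best production plan irrational. When a single pool supplies all products, every product that is made has the quality of that pool. Once we know which products are made, the remaining problem is a linear program. With two pools, a product can dilute one stream with the other, and the amount it can accept varies continuously with both pool qualities. Example~\ref{ex:irrational} has integer data and optimal profit $4-2\sqrt2$, so no enumeration of rational linear programs can find its optimum.

The pooling problem was introduced by Haverly~\cite{Hav78} to model refinery operations and is a standard problem of global optimization. Its size has four components: the numbers of inputs, pools, outputs, and tracked qualities. With one pool, it is strongly NP-hard~\cite{AH13}, but it becomes polynomial when any one of the other three numbers is fixed~\cite{AH13,Hau16,BKR17}. With arbitrarily many pools, it is NP-hard even for two inputs, two outputs, and one quality~\cite{Hau16}. Boland, Kalinowski, and Rigterink~\cite{BKR17}, following Haugland~\cite{Hau16}, record the question left between these results: \emph{with two pools, which bounds on the numbers of inputs, outputs, and qualities give a polynomial-time algorithm?} They also ask whether the known polynomial cases are strongly polynomial, and whether the problem with one quality is polynomial when all in-degrees, or all out-degrees, are at most two.

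Our starting point is a method from a different area. Huang, Liu, Yan, and Wang~\cite{HLYW26} compute autobidding equilibria by adding the payment polytopes of tied bid layers. They enumerate the vertices of this Minkowski sum in fixed dimension, apply Carath\'eodory's theorem, and solve small polynomial systems. The inputs and outputs of a pooling network can play the role of these layers. One new obstacle arises. Their summands are constant within each cell of parameters, whereas the polytope of an output changes shape with the pool qualities.

\lead{Principle I: Parametric Convexification.}
Once the pool qualities are given, each input and each output chooses its flows from a small polytope. These choices interact through a bounded number of totals, and the attainable totals form a Minkowski sum. We decompose the joint space of pool qualities and objective directions by polynomial signs. This produces one polynomial-size list of basis choices that covers the vertices of the sum for all pool qualities at once. The resulting equations have growing degree but a bounded number of variables.

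\lead{Principle II: One Product Marks the Boundary.}
A single inequality $yw\leq1/2$ over a polytope can encode satisfiability. A pool supplies such a product. The linear inequalities of the polytope can be supplied either by many qualities or by many direct arcs from inputs to outputs. This explains why the algorithm must restrict both.

\medskip
The first principle applies to networks that also contain direct arcs and arcs between pools. It depends on two parameters. The \emph{hub number} $h$ is the number of pools plus the size of a minimum vertex cover of the direct arcs. The \emph{quality rank} $r$ is the affine dimension of the input quality vectors. Let $M$ be the number of nodes plus the number of qualities.

\begin{theorem}[Exact Pooling with Few Hubs and Low Quality Rank]\label{thm:main}
For fixed $h$ and $r$, an exact optimal flow can be computed, or infeasibility detected, in strongly polynomial time, using $M^{O((h+r)^7)}$ arithmetic operations. This applies in particular when the number of pools is fixed and either
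\begin{enumerate}[label=(\alph*),nosep]
\item the number of inputs is fixed, or
\item the number of qualities is fixed and there are no direct arcs.
\end{enumerate}
\end{theorem}

Call an instance \emph{standard} if it has no direct arcs, no arcs between pools, and no positive lower bounds on flows. This is the setting of the questions in~\cite{BKR17}.

\begin{theorem}[Classification of Standard Instances]\label{thm:classification}
Fix upper bounds $n_I,n_L,n_J,n_K\in\{1,2,\ldots\}\cup\{\infty\}$ on the numbers of inputs, pools, outputs, and qualities. The standard pooling problem is solvable in polynomial time if
\[
n_I=1,\quad\text{or}\quad n_J=1,\quad\text{or}\quad (n_L=1\text{ and }n_J<\infty),\quad\text{or}\quad(n_L<\infty\text{ and }\min\{n_I,n_K\}<\infty).
\]
It is NP-hard in every other case.
\end{theorem}

Table~\ref{tab:overview} lists the new results. They settle the two-pool question and both degree questions. They settle the question on strong polynomiality when inputs or qualities are fixed. We do not settle it for one pool and a fixed number of outputs, a case that contains general linear feasibility (Remark~\ref{rem:lp}). The exponent in Theorem~\ref{thm:main} is large, and we make no claim of practical efficiency.

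\begin{table}[t]
\centering\small
\caption{New Complexity Results for the Pooling Problem. The hardness results use standard instances unless direct arcs are mentioned.}
\label{tab:overview}
\vspace{0.5em}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Pools}&\textbf{Further Restriction}&\textbf{Complexity}&\textbf{Theorem}\\
\midrule
Fixed&Fixed number of inputs&Strongly polynomial&\ref{thm:main}\\
Fixed&Fixed number of qualities, no direct arcs&Strongly polynomial&\ref{thm:main}\\
Two&Two outputs&Strongly NP-hard&\ref{thm:twopools}\\
One&One quality, direct arcs allowed&Strongly NP-hard&\ref{thm:onequality}\\
Arbitrary&One quality&$\exists\R$-complete&\ref{thm:onequality}\\
Arbitrary&One quality, in- and out-degrees at most two&APX-hard&\ref{thm:degree}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Context and Related Work}

\lead{Complexity of Pooling.}
The closest algorithms are those for one pool, due to Alfaki and Haugland~\cite{AH13}, Haugland~\cite{Hau16}, and Boland, Kalinowski, and Rigterink~\cite{BKR17}. They solve polynomially many linear programs. Haugland also proves hardness under three separate restrictions: one quality, in-degrees at most two, and out-degrees at most two. Theorem~\ref{thm:degree} imposes all three together. Haugland and Hendrix~\cite{HH16} give further polynomial and pseudo-polynomial cases, and Dey and Gupte~\cite{DG15} study approximation. Baltean-Lugojan and Misener~\cite{BM18} obtain strongly polynomial algorithms for single-quality networks with unlimited supplies and fixed demands, and they discuss hardness once such assumptions are removed. Letsios et al.~\cite{Let20} survey these results.

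\lead{Convexification in Fixed Dimension.}
We take the sequence of Minkowski addition, vertex enumeration, support compression, and polynomial feasibility from~\cite{HLYW26}. Its components are classical. Gritzmann and Sturmfels~\cite{GS93} analyze Minkowski sums in fixed dimension, and Dantzig--Wolfe decomposition~\cite{DW60} writes a solution as a convex combination of block vertices. Devanur and Kannan~\cite{DK08} use cells cut out by polynomial surfaces to compute market equilibria. Del Pia, Dey, and Weismantel~\cite{DDW20} use arrangements for block-structured subset selection. Our contribution to this method is its extension to moving summands and the reduction of pooling to that form.

\lead{Hardness from Products.}
Matsui~\cite{Mat96} proved that minimizing the product of two linear functions over a polytope is NP-hard. Lemma~\ref{lem:product} is a version of his idea with bounded coefficients, built from the inequalities of McCormick~\cite{McC76}. Encoding linear systems by flow gadgets goes back to Itai~\cite{Ita78}.

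\section{Preliminaries}

\subsection{Pooling Model}

\lead{Network and Data.}
The network is a simple acyclic digraph without isolated nodes. Its nodes are partitioned into inputs $I$, pools $L$, and outputs $J$. Every arc goes from $I\cup L$ to $L\cup J$. An arc from $I$ to $J$ is \emph{direct}. There is a finite set $K$ of qualities. Input $i$ has a quality vector $q_i\in\mathbb Q^K$, and output $j$ has a vector of upper bounds $\mu_j\in\mathbb Q^K$. A lower quality bound is an upper bound on the negated quality.

Arc $a$ earns a rational profit $c_a$ per unit, which may be negative. The \emph{throughput} of an input is its outflow, and that of any other node is its inflow. Each arc flow and each throughput has a nonnegative rational lower bound and a finite rational upper bound, its \emph{capacity}.

\lead{Feasible Flows.}
Write $p_i=q_i$ for $i\in I$. A flow $f$ within these bounds is \emph{feasible} if there are pool qualities $p_\ell\in\R^K$ such that
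\begin{align}
\sum_u f_{u\ell}&=\sum_v f_{\ell v}&&(\ell\in L),\label{eq:conserve}\\
\sum_u f_{u\ell}(p_u-p_\ell)&=0&&(\ell\in L),\label{eq:blend}\\
\sum_u f_{uj}(p_u-\mu_j)&\leq0&&(j\in J).\label{eq:spec}
\end{align}
The goal is to maximize $\sum_a c_af_a$. The decision version asks whether a given profit can be reached. Adding a constant to one quality at all inputs and in all output bounds does not change feasibility. Hence negative quality values can always be removed.

\begin{example}[Two Pools Force an Irrational Optimum]\label{ex:irrational}
There is one quality. Three inputs have qualities $0,1,2$ and earn $0,1,2$ per unit, respectively. The first two feed pool~1, and the third feeds pool~2. Both pools feed output~1, and pool~1 also feeds output~2. All capacities and both quality bounds equal one.

Suppose pool~1 has quality $1-t$. Its inputs earn at most $1-t$. If output~1 receives $y$ from pool~1 and $z$ from pool~2, then $z\leq ty$ and $y+z\leq1$, so $z\leq t/(1+t)$. Both bounds are attained by filling pool~1 and sending its excess to output~2. The optimum is therefore
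\[
\max_{0\leq t\leq1}\Bigl(1-t+\frac{2t}{1+t}\Bigr)=4-2\sqrt2,
\]
attained at $t=\sqrt2-1$.
\end{example}

\subsection{Structural Parameters}

A \emph{hub set} is a set $H$ of nodes that contains all pools and meets every arc. The hub number $h$ is the minimum size of a hub set. The direct arcs form a bipartite graph, so a minimum hub set can be found by bipartite matching. We have $h\leq|L|+\min\{|I|,|J|\}$, and $h=|L|$ when there are no direct arcs.

The quality rank $r$ is the dimension of the affine hull of $\{q_i:i\in I\}$. Thus $r\leq\min\{|I|-1,|K|\}$. Appending negated qualities does not change $r$.

\lead{Computational Conventions.}
An algorithm is \emph{strongly polynomial} if it uses $M^{O(1)}$ arithmetic operations and comparisons on rationals of polynomial bit length. An exact solution is given by a \emph{real univariate representation}. This consists of a rational polynomial, sign conditions that select one real root $\omega$, and a rational function of $\omega$ for each coordinate. We use the following result.

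\begin{theorem}[{Basu--Pollack--Roy~\cite[Theorem~13.22 and Section~14.2]{BPR06}}]\label{thm:bpr}
Let $\mathcal P$ be a set of at most $m$ rational polynomials of degree at most $\delta$ in $\nu$ variables, where $m,\delta\geq2$. Each of the following tasks takes $(m\delta)^{O(\nu)}$ arithmetic operations and comparisons. For fixed $\nu$, the numbers involved have polynomial bit length.
\begin{enumerate}[label=(\alph*),nosep]
\item List all sign vectors that $\mathcal P$ takes on $\R^\nu$.
\item Given a set $S\subseteq\R^\nu$ defined by a Boolean condition on these signs, decide whether $S$ is empty. If a given linear function attains its maximum on $S$, return a real univariate representation of a maximizer, together with the signs of $\mathcal P$ there.
\end{enumerate}
In (b), the Boolean condition is evaluated $(m\delta)^{O(\nu)}$ times.
\end{theorem}

\section{Structural Foundations}

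We first reduce the number of quality coordinates. We then separate the hubs from the other nodes.

\subsection{Quality Recovery}

By Gaussian elimination, choose $r$ coordinates on which the affine hull of the input qualities projects bijectively. Write $\bar p\in\R^r$ for the restriction of $p$ to these coordinates. The inverse of the projection is a rational affine map $\Phi(\bar p)=\Psi\bar p+\psi$. Let $\mathcal B\subseteq\R^r$ be the smallest box containing all $\bar q_i$.

\begin{lemma}[Recovery from $r$ Coordinates]\label{lem:recovery}
A flow that satisfies its bounds and~\eqref{eq:conserve} is feasible if and only if there are $\bar p_\ell\in\mathcal B$ such that, with $\bar p_i=\bar q_i$ for inputs,
\begin{equation}\label{eq:reduced}
\sum_u f_{u\ell}(\bar p_u-\bar p_\ell)=0\quad(\ell\in L),\qquad
\sum_u f_{uj}\bigl(\Phi(\bar p_u)-\mu_j\bigr)\leq0\quad(j\in J).
\end{equation}
\end{lemma}

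\begin{proof}
Given~\eqref{eq:reduced}, set $p_\ell=\Phi(\bar p_\ell)$. Since $p_u-p_\ell=\Psi(\bar p_u-\bar p_\ell)$, conditions~\eqref{eq:blend} and~\eqref{eq:spec} follow.

Conversely, take a feasible flow. The quality of a pool with zero throughput appears only with coefficient zero, so we may replace it by an input quality. By~\eqref{eq:blend}, the quality of every other pool is a convex combination of the qualities of its predecessors. Induction along a topological order gives $p_\ell\in\conv\{q_i:i\in I\}$ for all pools. Hence $\bar p_\ell\in\mathcal B$ and $p_\ell=\Phi(\bar p_\ell)$, which gives~\eqref{eq:reduced}.
\end{proof}

\subsection{Block Structure}

\begin{definition}[Block Program]
A \emph{block program} with dimensions $(d,k,s)$ has a global vector $\theta\in\R^d$ and block vectors $x_b\in\R^{s_b}$, where $b=1,\ldots,N$ and $1\leq s_b\leq s$. The first $k$ coordinates of $\theta$ form its \emph{aggregate} $T(\theta)$. The program maximizes a linear function of $\theta$ subject to
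\[
\theta\in Z,\qquad
x_b\in P_b(\theta)=\{x:A_b(\theta)x\leq e_b\}\quad(b=1,\ldots,N),\qquad
\sum_{b=1}^N C_bx_b=T(\theta).
\]
The set $Z$ is defined by rational equations and weak inequalities of degree at most two. The entries of $A_b$ are rational affine functions of $\theta$, while $e_b$ and $C_b$ are rational constants. The rows of each block include constant upper and lower bounds on all its variables. We require the feasible set to be compact. The \emph{size} $m\geq2$ is the total number of variables, block rows, and constraints of $Z$.
\end{definition}

The number of blocks and the number of rows in a block are unrestricted.

\begin{lemma}[Hub Reduction]\label{lem:hub}
Every pooling instance can be rewritten in strongly polynomial time as a block program of size $O(M^2)$ with
\[
s\leq h,\qquad k=h(r+2)+1,\qquad d\leq k+hr+h^2.
\]
Its feasible solutions give exactly the feasible flows, and its objective is their profit.
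\end{lemma}

\begin{proof}
Fix a minimum hub set $H$. Every node outside $H$ is an input or an output, and all its neighbors lie in $H$. Create one block for each such node. Its variables are the flows on its at most $h$ arcs. Each arc either belongs to exactly one block or joins two hubs.

The aggregate consists of the total profit of the block arcs and, for each hub $w$, the quantities
\[
F_w^-=\sum_{i\in I\setminus H}f_{iw},\qquad
F_w^+=\sum_{j\in J\setminus H}f_{wj},\qquad
G_w=\sum_{i\in I\setminus H}f_{iw}\bar q_i\in\R^r.
\]
These $k$ quantities are linear in the block variables with constant coefficients, and this defines the matrices $C_b$. The other global coordinates are the reduced pool qualities $\bar p_\ell$ and the flows on arcs between hubs. The total profit is linear in $\theta$.

The rows of a block are the bounds on its arcs and on its throughput. For an output, we add its inequalities from~\eqref{eq:reduced}. All its predecessors are hubs, so the coefficients $\Phi(\bar p_u)-\mu_j$ are affine in $\theta$.

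It remains to describe $Z$. The inflow, outflow, and incoming quality mass of a hub $w$ are
\[
\mathrm{in}_w=F_w^-+\sum_{u\in H}f_{uw},\qquad
\mathrm{out}_w=F_w^++\sum_{v\in H}f_{wv},\qquad
\widehat G_w=G_w+\sum_{u\in H}f_{uw}\bar p_u.
\]
The set $Z$ imposes the bounds on hub throughputs and on arcs between hubs. For each pool, it imposes $\bar p_\ell\in\mathcal B$, $\mathrm{in}_\ell=\mathrm{out}_\ell$, and $\widehat G_\ell=\mathrm{in}_\ell\,\bar p_\ell$. For each output $j\in H$, it imposes $\Psi\widehat G_j+\mathrm{in}_j(\psi-\mu_j)\leq0$. These constraints have degree at most two.

Together, the constraints are the flow bounds, \eqref{eq:conserve}, and~\eqref{eq:reduced}, so Lemma~\ref{lem:recovery} applies. The feasible set is closed. It is bounded because flows and reduced qualities are bounded and the aggregate is a linear function of the flows.
\end{proof}

\section{Parametric Convexification with Few Pools}

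Each block has polynomially many bases, but there are exponentially many ways to choose one basis in every block. We show that polynomially many choices suffice.

\begin{theorem}[Exact Solution of Block Programs]\label{thm:block}
For fixed $(d,k,s)$, a block program of size $m$ can be solved exactly with $m^{O(skd^2)}$ arithmetic operations and comparisons on numbers of polynomial bit length.
\end{theorem}

Algorithm~\ref{alg:main} gives the three phases of the construction.

\begin{algorithm}[H]
\small
\caption{Exact Solution of a Block Program}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A block program with fixed dimensions $(d,k,s)$.
\ENSURE An exact optimal solution, or a report of infeasibility.
\STATE \textbf{Phase I: Joint Sign Decomposition.}
\STATE Form the polynomials~\eqref{eq:signs} in $(\theta,\xi)$ and list their sign vectors.
\STATE \textbf{Phase II: Representative Profiles.}
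\FORALL{sign vectors under which every block has a feasible basis}
\STATE Choose a best feasible basis in each block and add this profile to $\Sigma$.
\ENDFOR
\STATE \textbf{Phase III: Solution Construction.}
\STATE Let $S$ be the union of the solution sets of~\eqref{eq:system} over all $(k+1)$-tuples from $\Sigma$.
\STATE If $S$ is empty, report infeasibility and stop.
\STATE Maximize the objective over $S$ and recover the block vectors by~\eqref{eq:recover}.
\end{algorithmic}
\end{algorithm}

\lead{Local Vertices.}
A \emph{basis} $B$ of block $b$ is a set of $s_b$ of its rows. Let $A_B(\theta)$ and $e_B$ be the corresponding parts of $A_b(\theta)$ and $e_b$, and put
\[
D_B(\theta)=\det A_B(\theta),\qquad X_B(\theta)=\operatorname{adj}(A_B(\theta))\,e_B.
\]
These polynomials have degree at most $s$. When $D_B(\theta)\neq0$, the rows of $B$ are tight at the unique point $x_B(\theta)=X_B(\theta)/D_B(\theta)$. Call $B$ \emph{feasible at $\theta$} if $D_B(\theta)\neq0$ and $x_B(\theta)\in P_b(\theta)$. Since $P_b(\theta)$ is bounded, it is the convex hull of the points $x_B(\theta)$ over its feasible bases. This remains true when it is empty or has lower dimension.

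A \emph{profile} $\sigma$ chooses a basis $\sigma(b)$ in every block. It is feasible at $\theta$ if all these bases are. Its aggregate is then
\[
t_\sigma(\theta)=\sum_b C_b\,x_{\sigma(b)}(\theta).
\]
The set of all aggregates attainable at $\theta$ is the Minkowski sum
\[
Q(\theta)=\sum_b C_bP_b(\theta)\subseteq\R^k.
\]
Thus $\theta$ extends to a feasible solution exactly when $\theta\in Z$ and $T(\theta)\in Q(\theta)$.

\lead{Joint Sign Decomposition.}
Introduce a direction $\xi\in\R^k$. For every block $b$, row $i$ of that block, and bases $B,B'$ of that block, take the polynomials
\begin{equation}\label{eq:signs}
D_B,\qquad e_{b,i}D_B-A_{b,i}X_B,\qquad \xi^\top C_b\bigl(D_{B'}X_B-D_BX_{B'}\bigr).
\end{equation}
There are at most $3m^{2s}$ of them. They have degree at most $2s+1$ in the $d+k\leq2d$ variables $(\theta,\xi)$.

The signs of the first two families determine which bases are feasible at $\theta$. For two feasible bases, the third polynomial divided by $D_BD_{B'}$ equals $\xi^\top C_b(x_B-x_{B'})$. The sign vector therefore also determines which feasible bases maximize $\xi^\top C_bx_B(\theta)$.

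List all sign vectors by Theorem~\ref{thm:bpr}(a). For each one under which every block has a feasible basis, choose a maximizing feasible basis in every block, breaking ties by a fixed order. Let $\Sigma$ be the set of profiles obtained. Then
\begin{equation}\label{eq:count}
|\Sigma|\leq m^{O(sd)}.
\end{equation}

The list $\Sigma$ does not depend on $\theta$. The next lemma shows that it describes $Q(\theta)$ at every $\theta$, including degenerate ones.

\begin{lemma}[Uniform Vertex Representation]\label{lem:uniform}
For every $\theta\in\R^d$,
\[
Q(\theta)=\conv\{t_\sigma(\theta):\sigma\in\Sigma\text{ is feasible at }\theta\}.
\]
\end{lemma}

\begin{proof}
Each point $t_\sigma(\theta)$ on the right lies in the convex set $Q(\theta)$. This gives one inclusion and handles the case $Q(\theta)=\varnothing$.

Otherwise, $Q(\theta)$ is a nonempty polytope and every block has a feasible basis at $\theta$. Let $v$ be a vertex of $Q(\theta)$, and choose $\xi$ such that $v$ is the unique maximizer of $\xi^\top t$ over $Q(\theta)$. The sign vector of $(\theta,\xi)$ was listed and produced a profile $\sigma\in\Sigma$. This profile is feasible at $\theta$. In each block, $x_{\sigma(b)}(\theta)$ maximizes $\xi^\top C_bx$ over $P_b(\theta)$. Summing over blocks shows that $t_\sigma(\theta)$ maximizes $\xi^\top t$ over $Q(\theta)$. Hence $t_\sigma(\theta)=v$. The right-hand side contains every vertex, so it contains $Q(\theta)$.
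\end{proof}

\lead{Support Compression and Candidate Systems.}
For a tuple $(\sigma_0,\ldots,\sigma_k)\in\Sigma^{k+1}$, with repetitions allowed, consider the following system in $(\theta,\lambda)$:
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\theta\in Z,\qquad \sigma_0,\ldots,\sigma_k\text{ are feasible at }\theta,\\
&\lambda_0,\ldots,\lambda_k\geq0,\qquad \textstyle\sum_{j}\lambda_j=1,\\
&\textstyle\sum_{j}\lambda_j\,t_{\sigma_j}(\theta)=T(\theta).
\end{aligned}
\right.
\end{equation}

\begin{lemma}[Exactness of the Candidate Systems]\label{lem:exact}
A vector $\theta$ extends to a feasible solution of the block program if and only if it satisfies~\eqref{eq:system} for some tuple and some $\lambda$. In that case, one extension is
\begin{equation}\label{eq:recover}
x_b=\sum_{j=0}^k\lambda_j\,x_{\sigma_j(b)}(\theta).
\end{equation}
\end{lemma}

\begin{proof}
If $\theta$ extends, then $\theta\in Z$ and $T(\theta)\in Q(\theta)\subseteq\R^k$. By Lemma~\ref{lem:uniform} and Carath\'eodory's theorem, $T(\theta)$ is a convex combination of $k+1$ aggregates of profiles in $\Sigma$ that are feasible at $\theta$. This is~\eqref{eq:system}.

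Conversely, the vector in~\eqref{eq:recover} is a convex combination of points of $P_b(\theta)$, all at the same $\theta$. It therefore lies in $P_b(\theta)$. Moreover, $\sum_bC_bx_b=\sum_j\lambda_jt_{\sigma_j}(\theta)=T(\theta)$.
\end{proof}

\lead{Correctness and Running Time.}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Feasibility of a profile is a Boolean condition on the signs of the first two families in~\eqref{eq:signs}. It implies that
\[
\Delta(\theta)=\prod_{j=0}^k\prod_{b=1}^N D_{\sigma_j(b)}(\theta)
\]
is nonzero. We may therefore multiply the last line of~\eqref{eq:system} by $\Delta$. This gives $k$ polynomial equations of degree $O(ksm)$ in $d+k+1$ variables. Since the number of variables is fixed, these polynomials have $m^{O(d)}$ monomials and can be expanded in $m^{O(d)}$ operations. Each coefficient is a sum of products of $O(ksm)$ input numbers, and the number of terms is at most singly exponential in $m$. Its bit length is therefore polynomial.

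Let $S$ be the union of the solution sets over all tuples. By~\eqref{eq:count}, it is defined by a Boolean condition on $m^{O(skd)}$ polynomials. By Lemma~\ref{lem:exact}, the projection of $S$ to $\theta$ equals the projection of the feasible set of the block program, which is compact. The objective depends only on $\theta$. Hence either $S$ is empty and the program is infeasible, or the objective attains its maximum on $S$ and this maximum is the optimum.

Apply Theorem~\ref{thm:bpr}(b). It takes $m^{O(skd^2)}$ operations, which dominates the earlier phases. The returned signs identify a tuple whose system holds at the maximizer. Substitution in~\eqref{eq:recover} expresses all block variables as rational functions of the returned algebraic number, within the same bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:block} to the program of Lemma~\ref{lem:hub}. We have $s\leq h$ and $k,d=O((h+r)^2)$, so $skd^2=O((h+r)^7)$. In case~(a), $h\leq|L|+|I|$ and $r<|I|$. In case~(b), $h=|L|$ and $r\leq|K|$.
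\end{proof}

\section{The Boundary of Tractability}

We now show that neither the quality rank, nor the direct arcs, nor the number of pools can be left unrestricted. All lower bounds on flows are zero in this section.

\subsection{One Product over a Polytope}

\begin{lemma}[Satisfiability from One Product]\label{lem:product}
Given a 3-CNF formula, one can construct in polynomial time a polytope $\Pi\subseteq[0,1]^D$ with two distinguished coordinates $y,w$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Pi$ is defined by linear inequalities with integer data of absolute value at most $16$;
\item $yw\geq1/2$ at every point of $\Pi$;
\item some point of $\Pi$ has $yw=1/2$ if and only if the formula is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the formula has $n$ variables. Use coordinates $y,w$ and $x_i,z_i,s_i,t_i$ for $1\leq i\leq n$, all in $[0,1]$. Put $s_{n+1}=t_{n+1}=0$. For each $i$, impose
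\[
x_i\leq y,\qquad 4s_i=x_i+s_{i+1},\qquad 3z_i\geq3s_{i+1}+x_i-y,\qquad 16t_i=x_i+2z_i+t_{i+1}.
\]
Also impose $y+s_1=1$ and $2w=y+2s_1+t_1$. For each clause, require its literals to sum to at least $y$, where a positive literal is $x_i$ and a negative literal is $y-x_i$. This gives~(a).

Backward induction gives $s_i\leq y/3$, so $y\geq3/4$. Since $z_i\geq0$ and $0\leq x_i\leq y$,
\[
yz_i\geq x_iz_i\geq x_is_{i+1}-\tfrac13x_i(y-x_i).
\]
Consequently,
\begin{align*}
16(yt_i-s_i^2)&=x_i(y-x_i)+2(yz_i-x_is_{i+1})+(yt_{i+1}-s_{i+1}^2)\\
&\geq\tfrac13x_i(y-x_i)+(yt_{i+1}-s_{i+1}^2).
\end{align*}
Iterating and using $1=(y+s_1)^2$, we obtain
\[
2yw-1=yt_1-s_1^2\geq\frac13\sum_{i=1}^n16^{-i}x_i(y-x_i)\geq0.
\]
This proves~(b). If $yw=1/2$, every $x_i$ is $0$ or $y$. The clause inequalities then show that $x/y$ is a satisfying assignment.

Conversely, let $\chi\in\{0,1\}^n$ be satisfying. Define $\hat s_{n+1}=0$ and $\hat s_i=(\chi_i+\hat s_{i+1})/4\leq1/3$. Set
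\[
y=\frac1{1+\hat s_1},\quad w=\frac1{2y},\quad x_i=y\chi_i,\quad s_i=y\hat s_i,\quad z_i=\chi_is_{i+1},\quad t_i=y\hat s_i^2.
\]
All coordinates lie in $[0,1]$. The inequality for $z_i$ is tight when $\chi_i=1$, and it follows from $s_{i+1}\leq y/3$ when $\chi_i=0$. The equations for $t_i$ and $w$ follow by expanding $(\chi_i+\hat s_{i+1})^2$ and $(1+\hat s_1)^2$. The remaining constraints are immediate.
\end{proof}

\subsection{Many Qualities: Two Pools and Two Outputs}

\begin{theorem}[Hardness with Two Pools]\label{thm:twopools}
The standard pooling problem with two pools and two outputs is strongly NP-hard.
\end{theorem}

\begin{proof}
Take $\Pi$ from Lemma~\ref{lem:product}. Write its points as $v=(v_1,\ldots,v_D)$, with distinguished coordinates $v_y,v_w$. List its defining inequalities in the form $g^\top v\leq\gamma$, including the bounds $v_c\leq1$.

\emph{Network.} Pool~1 is fed by inputs $0,1,\ldots,D$ and feeds both outputs. Pool~2 is fed by one further input $*$ and feeds output~1. Pool~1 has capacity $D$, input $*$ has capacity one, and every other capacity is $D+1$. The arc from pool~1 to output~1 earns one. Each arc entering pool~1 earns one, except that the arc from input $y$ earns $1-D$. The other arcs earn zero.

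\emph{Qualities.} For each inequality $g^\top v\leq\gamma$, create a quality. Its value is $Dg_c-\gamma$ at input $c\in\{1,\ldots,D\}$, is $-\gamma$ at input~$0$, and is zero at input~$*$. Its bound is zero at both outputs. Add one test quality with value $2$ at input $w$, value $-1$ at input~$*$, and value zero at the other inputs. Its bounds are $0$ at output~1 and $2$ at output~2. All numbers are integers of absolute value $O(D)$.

We claim that profit $D$ is attainable exactly when the formula is satisfiable. Consider a feasible flow of positive profit. Pool~1 then has throughput $\lambda D$ with $0<\lambda\leq1$. Write its inflow from input $c$ as $\lambda v_c$, so that $\sum_{c=0}^Dv_c=D$. In the quality associated with $(g,\gamma)$, pool~1 has value $g^\top v-\gamma$. Some output receives positive flow from pool~1, and pool~2 contributes nothing to this quality. Hence $g^\top v\leq\gamma$ for every listed inequality, and $v\in\Pi$.

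Let $\eta D$ be the flow from pool~1 to output~1. The test quality gives $2\eta v_w\leq1$, because input $*$ supplies at most one unit. Since $2v_yv_w\geq1$, we get $\eta\leq v_y$. The profit is
\[
D\bigl(\lambda(1-v_y)+\eta\bigr)\leq D(1-v_y+\eta)\leq D.
\]
Equality requires $\eta=v_y$. This gives $v_yv_w=1/2$, so the formula is satisfiable.

Conversely, take $v\in\Pi$ with $v_yv_w=1/2$, and put $v_0=D-\sum_{c\geq1}v_c\geq0$. Send $v_c$ from each input $c$ to pool~1. Send $v_yD$ from pool~1 to output~1 and the rest to output~2. Send one unit through pool~2. This flow is feasible and has profit $D$.
\end{proof}

\subsection{One Quality: Direct Arcs and Many Pools}

Direct arcs can replace the many qualities in the previous reduction. The same construction handles any number of products. Recall that $\exists\R$ is the class of problems reducible in polynomial time to the solvability of polynomial systems over the reals.

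\begin{theorem}[Hardness with One Quality]\label{thm:onequality}
With one quality, the pooling problem is strongly NP-hard for networks with one pool and arbitrary direct arcs. For standard instances with one quality and arbitrarily many pools, its decision version is $\exists\R$-complete.
\end{theorem}

\begin{lemma}[Encoding with One Quality]\label{lem:encode}
Consider a system in $v\in[0,1]^D$ consisting of linear inequalities with integer data of absolute value at most $16$ and product constraints $v_yv_w\leq\kappa$ or $v_yv_w\geq\kappa$, where $\kappa\in\{1/4,1/2\}$. One can construct in polynomial time a pooling instance and a target profit that is attainable exactly when the system is solvable. The instance has one quality, one pool per product constraint, and no arcs between pools. Its numbers are polynomially bounded multiples of $1/4$.
\end{lemma}

\begin{proof}
We \emph{mark} some constraints of the network. Each marked constraint bounds a linear function of $f$, with constant coefficients, from above. The profit is the sum of these linear functions, and the target is the sum of their bounds. A feasible flow thus reaches the target exactly when all marked constraints are tight. All arcs have capacity two.

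\emph{Variables.} For each coordinate $c$, arrange an even number of outputs in a ring. Each has capacity two and quality bound one. Between each pair of consecutive outputs, place an input that feeds both. These inputs alternate between quality zero with capacity one, and quality one with capacity two. Each ring output has one more incoming arc, its \emph{port}, which will come from an input of quality two. Mark the capacities of all ring nodes and the quality constraints of the ring outputs. The latter have constant coefficients because these outputs receive only direct arcs.

Suppose the marked constraints are tight and a ring output receives $\rho$ through its port. Its quality constraint forces inflow $\rho$ of quality zero, and its capacity forces inflow $2-2\rho$ of quality one. For consecutive outputs with port flows $\rho,\rho'$, the input between them gives either $\rho+\rho'=1$ or $(2-2\rho)+(2-2\rho')=2$. These equations are the same. The ports therefore carry $v_c$ and $1-v_c$ alternately, for some $v_c\in[0,1]$. Every such value can be realized on the ring.

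Make each ring long enough to provide a fresh port for each use below. Feed each unused port from a private input of quality two and capacity one.

\emph{Linear Inequalities.} Rewrite each inequality as an upper bound on a sum of terms $v_c$ and $1-v_c$, with repetitions. We may assume that the bound is nonnegative, since otherwise the system is unsolvable. Create an input of quality two whose capacity is this bound. Let it feed one port carrying each term.

\emph{Products.} To obtain an arc carrying $1-v_c$, create an input of quality two with marked capacity one. Let it feed both that arc and a port carrying $v_c$.

For $v_yv_w\leq\kappa$, create a pool with marked capacity one. Feed it by an arc carrying $1-v_w$ and by a private input of quality three and capacity one. The pool then has quality $2+v_w$. Create a test output with quality bound two and marked capacity $1+\kappa$. Feed it by the pool, by an arc carrying $1-v_y$, and by a private input of quality one with marked capacity $\kappa$. Tightness forces the pool to send exactly $v_y$ to this output. Its quality constraint, which is not marked, reads $v_yv_w-\kappa\leq0$. A second output, with capacity one and quality bound three, receives the rest of the pool.

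For $v_yv_w\geq\kappa$, exchange the qualities of the two private inputs. The pool then has quality $2-v_w$, and the test reads $\kappa-v_yv_w\leq0$.

A feasible flow reaching the target therefore defines a solution $v$. Conversely, a solution $v$ determines all flows as described, and these flows are feasible with every marked constraint tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onequality}]
For the first claim, apply Lemma~\ref{lem:encode} to $\Pi$ and the single product constraint $v_yv_w\leq1/2$.

For the second claim, membership in $\exists\R$ follows from~\eqref{eq:conserve}--\eqref{eq:spec}. Abrahamsen, Adamaszek, and Miltzow~\cite{AAM22} prove that the following problem, ETR-INV, is $\exists\R$-complete: decide whether equations of the forms $x=1$, $x+x'=x''$, and $xx'=1$ have a solution with all variables in $[1/2,2]$. Substituting $v=x/2$ gives constraints $4v\geq1$, $2v=1$, $v+v'=v''$, and $vv'=1/4$ on $[0,1]^D$. Split each equation into two inequalities and apply Lemma~\ref{lem:encode}. Finally, subdivide each direct arc by a new pool of capacity two, keeping its profit on one of the two new arcs. This gives an equivalent standard instance.
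\end{proof}

\subsection{One Quality: Degrees at Most Two}

\begin{theorem}[Hardness with Degrees at Most Two]\label{thm:degree}
The standard pooling problem is APX-hard even with one quality, all in-degrees and out-degrees at most two, and all data in $\{0,1\}$.
\end{theorem}

We use \emph{clean} inputs of quality zero and \emph{dirty} inputs of quality one. An output is \emph{strict} if its bound is zero and \emph{lax} if its bound is one. Arcs leaving dirty inputs and arcs entering strict outputs earn one, and all other arcs earn zero.

A \emph{clean mode} of a pool is a pair of arcs, one from a clean input and one to a strict output. A \emph{dirty mode} is a pair of arcs from a dirty input and to a lax output. Each pool has at most one mode of each kind and no other arcs. The profit of a pool is the profit of its arcs.

\begin{lemma}[A Pool Earns from One Mode]\label{lem:switch}
In every feasible flow, each pool has a mode whose two arcs both carry at least the profit of that pool.
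\end{lemma}

\begin{proof}
All qualities are nonnegative. A pool that sends positive flow to a strict output must therefore have quality zero, and so it has no dirty inflow. Its profit equals its strict outflow, which is at most its clean inflow. If a pool sends nothing to a strict output, its profit equals its dirty inflow, which is at most its lax outflow. A pool with no dirty mode has profit zero in this case.
\end{proof}

This choice between two uses of a pool is in the spirit of Haugland's reduction for two inputs and two outputs~\cite{Hau16}. The lemma also recovers that result. Give the pools capacities $a_1,\ldots,a_n$ and both modes. Let them share one input and one output of each kind, each of capacity $\frac12\sum_ia_i$. Then profit $\sum_ia_i$ is attainable exactly when the numbers $a_i$ can be split into two parts of equal sum.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
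Maximum independent set is APX-hard in graphs of maximum degree three~\cite{AK00}. Let $\Gamma$ be such a graph, with $n$ vertices and independence number $\alpha\geq n/4$.

For each vertex, create nine modes. Modes $1,4,5,8,9$ are clean, and modes $2,3,6,7$ are dirty. Group them into five pools,
\[
\{1,2\},\quad\{3,4\},\quad\{5,6\},\quad\{7,8\},\quad\{9\}.
\]
Each of the pairs $\{2,3\}$, $\{4,5\}$, $\{6,7\}$, $\{8,9\}$ shares an input, and mode~1 has a private input. For each edge of $\Gamma$, create a strict output and assign it to one of the modes $1,5,9$ at each endpoint. Different edges at a vertex use different modes. All other outputs are private, and all capacities are one. Every in-degree and out-degree is at most two.

Call two modes \emph{conflicting} if they share a pool, an input, or an output. The conflicts among the modes of one vertex form the path $1,2,\ldots,9$. A conflict-free set contains at most five of these modes, and it contains five only if it contains $1$, $5$, and $9$. The vertices with five chosen modes therefore form an independent set of $\Gamma$. Conversely, choose the odd modes at the vertices of an independent set and the even modes elsewhere. This shows that the largest conflict-free set has size $4n+\alpha$.

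Sending one unit through each mode of a conflict-free set gives a feasible flow whose profit is the size of the set. In the other direction, take a feasible flow of profit $P$ and select one mode per pool by Lemma~\ref{lem:switch}. View the selected modes as edges of a bipartite graph on the inputs and outputs. Weighting each edge by the profit of its pool gives a fractional matching of weight $P$. A maximum matching of this graph thus has at least $P$ edges, and it is a conflict-free set.

Hence the optimal profit is $4n+\alpha$, and a flow of profit $P$ yields an independent set of size at least $P-4n$ in polynomial time. A $(1-\varepsilon)$-approximate flow gives an independent set of size at least $\alpha-\varepsilon(4n+\alpha)\geq(1-17\varepsilon)\alpha$.
\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The first three polynomial cases are known~\cite{AH13,Hau16}, and we recall why they hold. With one input, all pool qualities may be set equal to its quality. With one output, substituting~\eqref{eq:blend} into~\eqref{eq:spec} gives linear constraints on the flows leaving the inputs. With one pool and a fixed number of outputs, enumerate the set of outputs allowed to receive flow and require the pool to meet their bounds. Each choice gives a linear program. The fourth case is Theorem~\ref{thm:main}.

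In every remaining case, $n_I,n_J\geq2$. If $n_L=\infty$, hardness holds already for two inputs, two outputs, and one quality~\cite{Hau16}, as recalled after Lemma~\ref{lem:switch}. If $n_L<\infty$, then $n_I=n_K=\infty$. When $n_L=1$, we also have $n_J=\infty$, and the problem with one pool is NP-hard~\cite{AH13}. When $n_L\geq2$, Theorem~\ref{thm:twopools} applies.
\end{proof}

\begin{remark}[The Remaining Case of Strong Polynomiality]\label{rem:lp}
One pool and one output can express any system $Ax\leq b$, $x\geq0$. Use the columns of $A$ and the vector $-b$ as input qualities. Set the output bounds to zero and all capacities to one, and give unit profit only to the input of quality $-b$. The optimum is positive exactly when the system is feasible. A strongly polynomial algorithm for this case would therefore give one for general linear feasibility.
\end{remark}

\section{Conclusion}

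With any fixed number of pools, the standard pooling problem is strongly polynomial when the number of inputs or qualities is fixed. From two pools onward, fixing only the number of outputs leaves it NP-hard. The algorithm rests on one list of basis profiles that represents a moving Minkowski sum at all parameter values. The hardness results show that unrestricted qualities, direct arcs, or pools each remove this tractability, unless $\mathrm P=\mathrm{NP}$.

The exponent of our algorithm grows with the number of pools. It remains to determine whether standard instances with one quality are fixed-parameter tractable in that number.

\end{document}
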